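\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\def\R{\mathbb R}
\def\H{\mathbb H}
\def\SS{\mathbb S}
\def\P{\mathcal P}
\def\pt{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Non-collapsing by a parallel barrier]{Non-collapsing in the sphere and hyperbolic space by a parallel barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the non-collapsing estimates of Andrews, Han, Li and Wei for curvature flows in the sphere and hyperbolic space. In one case their estimate for convex speeds fails, and we correct its constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be the unit sphere $\SS^{n+1}\subset\R^{n+2}$ or the hyperboloid model $\H^{n+1}\subset\R^{n+1,1}$ of hyperbolic space. Write $c=\pm1$ for its curvature and $\ip{\cdot}{\cdot}$ for the ambient inner product, so that $\ip pp=c$ on $N$. We consider smooth families of embeddings $X:M^n\times[0,T)\to N$ of a closed manifold which satisfy
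\begin{equation}\label{flow}
    \pt_tX=-F\nu .
\end{equation}
The hypersurface $M_t=X(M,t)$ bounds an open region $\Omega_t$, and the unit normal $\nu$ points out of it. The speed $F$ is a smooth symmetric function of the principal curvatures $\kappa_1,\dots,\kappa_n$, defined on an open symmetric convex cone $\Gamma$. It is increasing in each argument and homogeneous of degree one, with $F(1,\dots,1)=n$.

As in \cite{ALM,AHLW}, for $y\neq x$ we put
\[
    k(x,y,t)=\frac{2\ip{X(x,t)-X(y,t)}{\nu(x,t)}}{\|X(x,t)-X(y,t)\|^2}.
\]
The interior and exterior sphere curvatures are $\bar k(x,t)=\sup_{y\ne x}k(x,y,t)$ and $\underline k(x,t)=\inf_{y\ne x}k(x,y,t)$. Letting $y$ tend to $x$ along a principal direction shows that $\underline k\le\kappa_i\le\bar k$.

Maximum principles for functions of two points were applied to curve shortening by Hamilton \cite{Ha} and Huisken \cite{Hu}. Andrews \cite{An} used one to reprove the non-collapsing theorem of Sheng and Wang \cite{SW} for mean curvature flow in $\R^{n+1}$, and related arguments in $\SS^3$ are due to Brendle \cite{Br} and Andrews and Li \cite{ALi}. Andrews, Langford and McCoy \cite{ALM} treated concave and convex speeds, and Andrews, Han, Li and Wei \cite{AHLW} carried their method to $\SS^{n+1}$ and $\H^{n+1}$. Other classes of speeds are studied in \cite{ALa,SZ}. The aim of this note is a simpler proof of the two theorems of \cite{AHLW}.

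\begin{thm}\label{sphere}
Suppose that $X$ is an embedded solution of \eqref{flow} in $\SS^{n+1}$ with $F>0$.
\begin{enumerate}
\item If $F$ is concave, then $C_1=\sup_{t=0}(\bar k/F-1/n)$ is non-negative, and
\[
    \frac{\bar k}{F}-\frac1n\le C_1e^{-2nt}.
\]
\item If $F$ is convex, then $C_2=\inf_{t=0}(\underline k/F-1/n)$ is non-positive. If $C_2\ge-1/n$, or if $F$ is the mean curvature $H$, then
\begin{equation}\label{ext}
    \frac{\underline k}{F}-\frac1n\ge C_2e^{-2nt}.
\end{equation}
If $C_2<-1/n$, then \eqref{ext} holds with $-\frac1ne^{-1-nC_2}$ in place of $C_2$.
\end{enumerate}
\end{thm}

In particular, both bounds hold with the constants $C_1$ and $C_2$ for every embedded mean-convex mean curvature flow in the sphere.

Part (2) differs from Theorem 1 of \cite{AHLW} (we refer to the arXiv version), which asserts \eqref{ext} with no condition on $C_2$. \emph{That assertion is false.} At the end of the paper we exhibit a convex speed and flows of tori in $\SS^3$ which violate \eqref{ext} at every positive time, with $C_2$ arbitrarily close to $-1/n$. So some change is unavoidable when $C_2<-1/n$. Ours keeps the rate and alters only the constant. The hyperbolic result needs no change.

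\begin{thm}\label{hyp}
Suppose that $X$ is an embedded mean curvature flow in $\H^{n+1}$.
\begin{enumerate}
\item If $H>0$ initially, then
\[
    C_4e^{2nt}\le\frac{\underline k}{H}-\frac1n\le\frac{\bar k}{H}-\frac1n\le C_3e^{2nt},
\]
where $C_3=\sup_{t=0}(\bar k/H-1/n)$ and $C_4=\inf_{t=0}(\underline k/H-1/n)$.
\item If $H>n$ initially, then $H>n$ at all times, and $\bar k/(H-n)\le C_5$, where $C_5=\sup_{t=0}\bar k/(H-n)$.
\end{enumerate}
\end{thm}

In the proofs for nonlinear speeds \cite{ALM,AHLW,ALa}, both points lie on $M_t$ and may collide. One therefore compactifies the complement of the diagonal and proves a viscosity inequality for the non-smooth function $\bar k$ or $\underline k$. Collisions require a second argument, based on the parabolic equation for the second fundamental form, and hence on a Simons-type identity and the second derivatives of $F$. (The proof in \cite{An} has no such second case, but it is a computation specific to $F=H$.)

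We need none of these steps. We place the second point on a parallel hypersurface just outside $M_t$, so that the two points never meet. The proof is then one first-contact argument for a smooth function on $M\times M$. We no longer know that the touching sphere is more curved than $M_t$, as the earlier proofs do. To make up for this, we choose the sign of the mixed derivative separately in each principal direction. The computation is short because the two-point function separates its variables.

Several ingredients are borrowed. The form of the two-point function comes from \cite{An,Br,ALi}, the reflection from \cite{Br,AHLW}, inequality \eqref{tangent} from \cite{ALM}, and the operator $\P$ below from \cite{AHLW}. The freedom in the mixed derivatives is exploited in other ways in \cite{An,ALa}. Representing a sphere by a vector is classical in M\"obius geometry, and parallel hypersurfaces are a standard source of barriers.

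\section{Proof of the main theorems}

We first prove a comparison principle, and then apply it to explicit functions. Let $\dot F^{ij}$ be the derivative of $F$ with respect to the second fundamental form $h_{ij}$. In an orthonormal principal frame it is diagonal, with entries $f_i=\pt F/\pt\kappa_i\ge0$, and $F=\sum f_i\kappa_i$ by homogeneity. Put
\[
    \tau=\sum f_i,\qquad Q=\sum f_i\kappa_i^2,\qquad \Box=\pt_t-\dot F^{ij}\nabla_i\nabla_j .
\]
We regard $X$ and $\nu$ as vector-valued functions. The Gauss--Weingarten equations and the first variation formulas for an arbitrary normal speed are
\begin{align*}
    \nabla_i\nabla_jX&=-h_{ij}\nu-cg_{ij}X, & \nabla_i\nu&=h_i^j\nabla_jX,\\
    \pt_t\nu&=\nabla F+cFX, & \pt_th_i^j&=\nabla_i\nabla^jF+F(h_i^ph_p^j+c\delta_i^j).
\end{align*}
Contracting with $\dot F$, and using the Codazzi equation $\dot F^{ij}\nabla_ih_{jp}=\nabla_pF$, we get
\begin{equation}\label{evol}
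    \Box X=c\tau X,\qquad \Box\nu=Q\nu+2cFX,\qquad \Box F=(Q+c\tau)F .
\end{equation}
A concave $F$ lies below its tangent planes, so
\begin{equation}\label{tangent}
    F(\lambda)\le F(\kappa)+\sum f_i(\kappa)(\lambda_i-\kappa_i)=\sum f_i(\kappa)\lambda_i
    \qquad(\kappa,\lambda\in\Gamma).
\end{equation}
The opposite inequality holds for convex $F$. For a function $\Phi(x,t)$, define
\[
    \P\Phi=\Box\Phi-(Q-c\tau)\Phi-2cF .
\]

\begin{prop}\label{comp}
Let $T_0<T$, and let $\Phi$ be smooth on $M\times[0,T_0]$. If $F$ is concave, $\P\Phi\ge0$, and $\bar k\le\Phi$ at $t=0$, then $\bar k\le\Phi$ on $M\times[0,T_0]$. If $F$ is convex, $\P\Phi\le0$, and $\underline k\ge\Phi$ at $t=0$, then $\underline k\ge\Phi$ on $M\times[0,T_0]$.
\end{prop}

\begin{proof}
We will not use the sign or normalization of $F$, or boundedness of $\Omega_t$. The convex case therefore reduces to the concave one on replacing $\nu$, $\Omega_t$, $F(\kappa)$, $\Phi$ by $-\nu$, $N\setminus\overline{\Omega_t}$, $-F(-\kappa)$, $-\Phi$. Let $F$ be concave. In Steps 1--3 we prove the conclusion under the hypothesis
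\begin{equation}\label{hypo}
    \P\Phi+2c\sum f_i(\kappa_i-\Phi)_+\ge0,
\end{equation}
where $s_+=\max\{s,0\}$. For $c=1$ this follows from $\P\Phi\ge0$. Step 4 completes the case $c=-1$.

\smallskip\noindent\emph{Step 1: the barrier.}
By compactness there are $r_0,C>0$ with the following property. For $t\le T_0$ and $0<r\le r_0$, the outer parallel hypersurface at distance $r$ from $M_t$ is embedded, it bounds an open region containing $\overline{\Omega_t}$, and its principal curvatures are within $Cr$ of those at the foot point. Fix $K>C\max\tau$. For $0<\delta\le r_0e^{-KT_0}$, set
\[
    r=\delta e^{Kt},\qquad Y(y,t)=\exp_{X(y,t)}\bigl(r\nu(y,t)\bigr).
\]
Denote this hypersurface by $\tilde M_t=\pt\tilde\Omega_t$, its outward normal by $\tilde\nu$, and its second fundamental form by $\tilde h$. By the first variation of length, its normal velocity is $\ip{\pt_tY}{\tilde\nu}=Kr-F(y,t)$.

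In any orthonormal frame, the diagonal $(\tilde h_{11},\dots,\tilde h_{nn})$ is the image of the vector of eigenvalues under a doubly stochastic matrix. By Birkhoff's theorem, it is a convex combination of permutations of that vector. Applying \eqref{tangent} to each permutation of $\kappa(y,t)$ gives $\sum f_i\tilde h_{ii}\ge F(y,t)-C\tau r$, where $f_i$ and $\tau$ may be evaluated at any point $(x,t)$. Hence
\begin{equation}\label{barrier}
    \ip{\pt_tY}{\tilde\nu}+\sum f_i\tilde h_{ii}>0 .
\end{equation}

\smallskip\noindent\emph{Step 2: the first contact.}
From now on $Y$, $\tilde\nu$, $\tilde h$ are evaluated at $(y,t)$, and all quantities on $M_t$ at $(x,t)$. Set
\[
    S=\nu-\Phi X,\qquad \rho=\tfrac12\|Y-X\|^2=c-\ip XY>0,
\]
and define a smooth function on $M\times M\times[0,T_0]$ by
\[
    Z=\ip{S}{Y-X}=c\Phi+\ip SY=\Phi\rho+\ip{\nu}{Y-X}.
\]
For $y\neq x$, the limit of $Z$ as $\delta\to0$ is a positive multiple of $\Phi-k$. So it suffices to show that $Z>0$.

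The set $B=\{p\in N:\ip{S}{p-X}<0\}$ is one side of a complete totally umbilic hypersurface through $X$, and is connected. Its outward unit normal at $p\in\pt B$ is the component of $S$ tangent to $N$, namely $S+\Phi p$. At $p=X$ this is $\nu$, so $B$ meets $\Omega_t$. When $t=0$, the assumption $\bar k\le\Phi$ says that $B$ misses $M_0$. Thus $\overline B\subset\overline{\Omega_0}\subset\tilde\Omega_0$, and $Z>0$ initially.

Suppose that $Z$ first vanishes at $(x,y,t)$, with $t>0$. Then $B$ misses $\tilde M_t$ and meets $\tilde\Omega_t$, so it lies in $\tilde\Omega_t$. The two boundaries touch at $Y$, and therefore
\[
    \tilde\nu=S+\Phi Y .
\]
Let $Rv=v-\rho^{-1}\ip{v}{Y-X}(Y-X)$ be the linear reflection which exchanges $X$ and $Y$. It fixes $S$, because $Z=0$. Hence $R\nu=R(S+\Phi X)=\tilde\nu$, and $R$ maps the tangent space of $M_t$ at $X$ isometrically to that of $\tilde M_t$ at $Y$. Choose normal coordinates $x^i$ on $M_t$ whose coordinate vectors $X_i$ are principal directions at $X$, and normal coordinates $y^i$ on $\tilde M_t$ with $Y_i=RX_i$ at $Y$.

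\smallskip\noindent\emph{Step 3: the contradiction.}
Write $\mu_i=\Phi-\kappa_i$ and $b_i=\ip{X_i}{Y}$, and let subscripts on $S$, $\Phi$, $Z$ denote derivatives. We have $S_i=-\mu_iX_i-\Phi_iX$ and $\ip S{X_i}=0$, so at the contact point
\begin{equation}\label{grad}
    0=Z_{x^i}=\ip{S_i}{Y-X}=\rho\Phi_i-\mu_ib_i .
\end{equation}
Thus $R$ also fixes $S_i$, that is, $S_i=-\mu_iY_i-\Phi_iY$. It follows that
\begin{equation}\label{second}
    Z_{x^iy^i}=\ip{S_i}{Y_i}=-\mu_i,\qquad
    Z_{y^iy^i}=\ip{\tilde\nu-\Phi Y}{-\tilde h_{ii}\tilde\nu-cY}=\Phi-\tilde h_{ii}.
\end{equation}
By \eqref{evol} and the product rule,
\[
    \Box S=QS-(\P\Phi)X+2\sum f_i\Phi_iX_i .
\]
Using this with $\ip SY=-c\Phi$, $\ip XY=c-\rho$ and \eqref{grad}, we find
\begin{align*}
    Z_t-\sum f_iZ_{x^ix^i}&=c\,\Box\Phi+\ip{\Box S}{Y}+\ip{S}{\pt_tY}\\
    &=\rho\,\P\Phi+2F-\tau\Phi+\frac2\rho\sum f_i\mu_ib_i^2+\ip{\pt_tY}{\tilde\nu}.
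\end{align*}
Subtract $\sum f_iZ_{y^iy^i}=\tau\Phi-\sum f_i\tilde h_{ii}$. By \eqref{barrier} and $F-\tau\Phi=-\sum f_i\mu_i$,
\[
    Z_t-\sum f_i(Z_{x^ix^i}+Z_{y^iy^i})>\rho\,\P\Phi+2\sum f_i\mu_i\Bigl(\frac{b_i^2}\rho-1\Bigr).
\]
At a first zero, $Z_t\le0$ and the spatial Hessian is non-negative. Testing it on both vectors $\pt_{x^i}\pm\pt_{y^i}$ gives $Z_{x^ix^i}+Z_{y^iy^i}\ge2|\mu_i|$, by \eqref{second}. Therefore
\begin{equation}\label{final}
    0>\rho\,\P\Phi+2\sum f_i\Bigl(|\mu_i|-\mu_i+\mu_i\frac{b_i^2}{\rho}\Bigr).
\end{equation}
The component of $Y$ tangent to $N$ at $X$ has squared length $c-c\ip XY^2=2\rho-c\rho^2$, so $0\le b_i^2/\rho\le2-c\rho$. The bracket in \eqref{final} is thus at least $0$ if $\mu_i\ge0$, and at least $c\rho|\mu_i|$ if $\mu_i<0$. This contradicts \eqref{hypo}.

\smallskip\noindent\emph{Step 4: the case $c=-1$.}
Assume only that $\P\Phi\ge0$. Fix $L\ge\max(Q+3\tau)$, and put
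\[
    \eta=\tfrac12\max_{M\times[0,T_0]}e^{-Lt}(\kappa_{\max}-\Phi)_+,\qquad \Psi=\Phi+\eta e^{Lt}.
\]
Then $\kappa_i-\Psi\le\eta e^{Lt}$ and $\P\Psi\ge(L-Q-\tau)\eta e^{Lt}\ge2\tau\eta e^{Lt}$, so $\Psi$ satisfies \eqref{hypo}. Steps 1--3 give $\kappa_{\max}\le\bar k\le\Psi$. Hence $2\eta\le\eta$, so $\eta=0$ and $\bar k\le\Phi$.
\end{proof}

For a function $a(t)$, the last equation in \eqref{evol} gives
\begin{equation}\label{ode}
    \P(aF)=\bigl(a'+2c(\tau a-1)\bigr)F .
\end{equation}
In particular, for any constant $C$,
\begin{equation}\label{exp}
    \P(aF)=2c(\tau-n)aF\qquad\text{if }a=\tfrac1n+Ce^{-2cnt}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sphere}]
Let $F$ be concave. Taking $\lambda=(1,\dots,1)$ in \eqref{tangent} gives $\tau\ge n$. Taking $\kappa=(1,\dots,1)$, where each $f_i$ equals $1$, gives $F\le H\le n\bar k$, so $C_1\ge0$. With $C=C_1$, the expression in \eqref{exp} is non-negative, and Proposition \ref{comp} gives (1).

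Let $F$ be convex. Now $\tau\le n$ and $F\ge H\ge n\underline k$, so $C_2\le0$. With $C=C_2$, the expression in \eqref{exp} vanishes if $F=H$. It is non-positive if $C_2\ge-1/n$, since then $a\ge0$. In either case Proposition \ref{comp} gives \eqref{ext}.

If $C_2<-1/n$, put $t_*=-\frac12(C_2+\frac1n)>0$ and $a=2(t-t_*)$. For $t\le t_*$, equation \eqref{ode} gives $\P(aF)=2\tau aF\le0$, so $\underline k/F\ge2(t-t_*)$. If $t_*<T$, then $\underline k\ge0$ at time $t_*$, and the previous case, started at $t_*$, gives
\[
    \frac{\underline k}F-\frac1n\ge-\frac1ne^{-2n(t-t_*)}
\]
for $t\ge t_*$. The same inequality holds for $t\le t_*$, because $u\ge1-e^{-u}$ for $u=2n(t-t_*)$. Since $2nt_*=-1-nC_2$, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Here $c=-1$, $\tau=n$ and $Q=|A|^2=\sum\kappa_i^2$. The mean curvature stays positive, by \eqref{evol} and the maximum principle. The expression in \eqref{exp} vanishes, so both halves of Proposition \ref{comp} apply and give (1). For (2), note that $C_5>0$ and $n|A|^2\ge H^2$, so
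\[
    \P\bigl(C_5(H-n)\bigr)=C_5\bigl(n|A|^2-2nH+n^2\bigr)+2H\ge C_5(H-n)^2+2H>0 .
\]
Hence $C_5(H-n)\ge\bar k\ge H/n>0$ at all times.
\end{proof}

We end with the counterexample to \eqref{ext} for $C_2<-1/n$. It is not needed for the proofs above. Take $n=2$ and $F=\frac12(H+\sqrt2\,|A|)$ on $\Gamma=\{H>0\}$. This speed is smooth, convex and positive, and $F(1,1)=2$. Its derivatives $f_i=\frac12(1+\sqrt2\kappa_i/|A|)$ are positive on $\Gamma$, and $\tau=1+H/(\sqrt2|A|)<2$ when $\kappa_1\ne\kappa_2$. For $0<\theta<\pi/4$, consider the tori
\[
    X(\alpha,\beta)=(e^{i\alpha}\sin\theta,\ e^{i\beta}\cos\theta)\in\SS^3,\qquad \nu=\pt_\theta X .
\]
They have $\kappa_1=\cot\theta$, $\kappa_2=-\tan\theta$ and $H>0$, and they solve \eqref{flow} when $\theta'=-F$. For two points whose angles differ by $\alpha$ and $\beta$,
\[
    k=\frac{p\kappa_1+q\kappa_2}{p+q},\qquad p=(1-\cos\alpha)\sin^2\theta,\quad q=(1-\cos\beta)\cos^2\theta .
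\]
So $\underline k=\kappa_2$. Put $a=\underline k/F<0$. We have $\kappa_2'=(1+\kappa_2^2)F$ and $F'=(Q+\tau)F$. Since $\kappa_1\kappa_2=-1$, we also have $\kappa_i^2=H\kappa_i+1$, and hence $Q=HF+\tau$. Therefore
\[
    a'=1+\kappa_2^2-a(HF+2\tau)=2-2\tau a,\qquad
    \frac{d}{dt}\Bigl[e^{4t}\Bigl(a-\frac12\Bigr)\Bigr]=2e^{4t}(2-\tau)a<0 .
\]
Thus $\underline k/F-\frac12<C_2e^{-4t}$ for every $t>0$, and $C_2\to-\frac12$ as $\theta(0)\to0$. The cause is visible in \eqref{exp}: for convex $F$, the product $(\tau-n)a$ has the wrong sign when $a<0$ and $\tau<n$.

\end{document}
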